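\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\rootnode}{\mathsf{r}}
\newcommand{\RR}{\mathscr{R}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sandpile eigenvalues by counting fixed points]{Eigenvalues of the Landslide Sandpile Model by Counting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer, Schilling, Steinberg and Thi\'ery found all eigenvalues of the
Landslide sandpile model on a rooted tree, with multiplicities, using
the representation theory of $\RR$-trivial monoids. We give a one-page
proof that uses only conservation of sand and Newton's identities. The
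fixed points of any product of the sandpile operators can be counted
one vertex at a time, and this count gives the trace of every power of
the transition matrix.

We also give short proofs of their theorems on $\RR$-triviality, the
rate of convergence and product form stationary distributions.
\end{abstract}

\maketitle

\section{Introduction}

In the abelian sandpile model~\cite{dhar}, the operators that add a
grain and relax the pile commute, and much of the theory rests on this
fact. Ayyer, Schilling, Steinberg and Thi\'ery~\cite{ASST1} introduced
two sandpile models on rooted trees whose operators do not commute.
Sand is fed in at the leaves, moves toward the root and is lost there.
A toppling releases one grain in the \defi{Trickle-down sandpile model}
and the whole content of a vertex in the \defi{Landslide sandpile
model}. Their main theorem says that the characteristic polynomial of
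the Landslide chain splits into explicit linear factors, for every
tree, all thresholds and all rates.

Their proof belongs to a line of work that began with random walks on
hyperplane arrangements~\cite{BHR,BD} and left regular
bands~\cite{brown}, and it has three parts. First, the monoid generated
by the operators is shown to be $\RR$-trivial, by means of wreath
products, a dominance order and a study of idempotents. Next, its
lattice of idempotent classes is identified. Finally, Steinberg's
character theory~\cite{steinberg1,steinberg2} gives the eigenvalues,
and M\"obius inversion gives the multiplicities. The same authors later
shortened the first part, deriving $\RR$-triviality from relations
among the generators and their theory of tree
monoids~\cite[Sections~5 and~7]{ASST2}. This is the simplest earlier
route that we know, and it still needs the other two parts.

We show that all three parts can be dropped. Suppose that a sequence of
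operators brings a configuration back to itself. Then as much sand
reaches a vertex $v$ as was fed in at or above $v$. If $v$ is emptied
at some point, its height is forced by the heights above it. If it is
never emptied but receives sand, it must be full. Otherwise its height
is arbitrary. So the number of fixed configurations is a product over
the vertices, and expanding this product displays the eigenvalues
together with their multiplicities.

Reading a spectrum from the traces of powers is a classical device.
The closest use of it that we know is by Athanasiadis and
Diaconis~\cite[Section~3]{AD}, who reproved in this way the eigenvalue
theorem of~\cite{BHR}, following a method of
Athanasiadis~\cite{athanasiadis}. Fixed points also appear
in~\cite[Section~5.2]{ASST1}, where they are counted for certain
idempotent products of topple operators. Our contribution is the direct
count for an arbitrary product, Proposition~\ref{prop.fix}, which makes
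the structure of the monoid unnecessary. All theorems in
Section~\ref{section.models} are due to~\cite{ASST1}, and no result
of~\cite{ASST1,ASST2} is used in our proofs.

Section~\ref{section.models} defines the models and states the results.
Section~\ref{section.eigenvalues} contains the complete proof of the
main theorem, Theorem~\ref{thm.main}. The last two sections are not
needed for it and treat the other principal results of~\cite{ASST1}:
$\RR$-triviality and the rate of convergence in
Section~\ref{section.Rtrivial}, and the stationary distributions in
Section~\ref{section.stationary}.

\section{Definition of models and statement of results}
\label{section.models}

\subsection{Arborescences}

An \defi{arborescence} is a finite tree with every edge directed toward
a root $\rootnode$. Let $V$ be its vertex set and $n=|V|$. We write
$v^\downarrow$ for the set of vertices on the path from $v$ to
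$\rootnode$, ends included, and $u\ge v$ if $v\in u^\downarrow$. When
$u>v$ we say that $u$ is \defi{above} $v$. The maximal vertices are the
\defi{leaves}. Fix once and for all a listing $v_1,\dots,v_n$ of $V$ in
which each vertex comes after all the vertices above it.

Each vertex $v$ has a positive integer \defi{threshold} $T_v$. The set
of \defi{configurations} is
\[
  \Omega=\{(t_v)_{v\in V}\mid t_v\in\{0,1,\dots,T_v\}\},
\]
and $t_v$ is the \defi{height}, or number of grains, at $v$.

A grain that \defi{arrives} at $v$ stays there if $t_v<T_v$, and
otherwise \defi{departs} from $v$ at once. A grain that departs from
$v$ arrives at the next vertex toward the root, or leaves the tree if
$v=\rootnode$. Each vertex $v$ gives three operators on $\Omega$.
\begin{itemize}
\item The \defi{source operator} $\sigma_v$ makes one new grain arrive
at $v$.
\item The \defi{topple operator} $\theta_v$ makes one of the grains at
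$v$ depart, and does nothing if $t_v=0$.
\item The \defi{topple operator} $\tau_v=\theta_v^{T_v}$ makes all the
grains at $v$ depart, one after another.
\end{itemize}

Choose probabilities $x_v>0$ and $y_v\ge0$ with $\sum_v(x_v+y_v)=1$ and
$y_v>0$ at every leaf. A step of the Landslide chain applies $\tau_v$
with probability $x_v$ and $\sigma_v$ with probability $y_v$. The
Trickle-down chain uses $\theta_v$ in place of $\tau_v$. The models
of~\cite{ASST1} are those with $y_v=0$ away from the leaves; allowing
other sources costs nothing. In both chains, emptying $v_1,\dots,v_n$
in turn leads from any configuration to the empty one. Hence each chain
has a unique stationary distribution.

\subsection{Landslide sandpile model}

Let $M_\tau$ be the transition matrix of the Landslide chain. For
$S\subseteq V$ put
\[
  x_S=\sum_{v\in S}x_v,\qquad
  y_S=\sum_{v:\,v^\downarrow\subseteq S}y_v,\qquad
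  T_S=\prod_{v\in S}T_v,\qquad S^c=V\setminus S.
\]
Here is the main theorem~\cite[Section~2.3]{ASST1}.

\begin{thm}\label{thm.main}
For every arborescence and all thresholds and probabilities,
\[
  \det(\lambda I-M_\tau)=\prod_{S\subseteq V}(\lambda-x_S-y_S)^{T_{S^c}}.
\]
\end{thm}

We use the monic normalization, which differs from
$\det(M_\tau-\lambda I)$ by the sign $(-1)^{|\Omega|}$.

\begin{eg}
For the line $1\to2$ with root $2$ and $y_2=0$, the sets $\emptyset$,
$\{1\}$, $\{2\}$, $\{1,2\}$ give the eigenvalues $0$, $x_1$, $x_2$, $1$
with multiplicities $T_1T_2$, $T_2$, $T_1$, $1$.
\end{eg}

A monoid $N$ is \defi{$\RR$-trivial} if $mN=m'N$ implies $m=m'$. The
next statement is the main step of the proof in~\cite{ASST1}. Here it
is a by-product.

\begin{thm}\label{thm.Rtrivial}
The monoid of maps on $\Omega$ generated by
$\{\sigma_v,\tau_v\mid v\in V\}$ is $\RR$-trivial.
\end{thm}

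\subsection{Rate of convergence}

Let $\pi$ be the stationary distribution of the Landslide chain, let
$P^k$ be its distribution after $k$ steps from an arbitrary start, and
let $\|\cdot\|$ denote total variation distance.

\begin{thm}\label{thm.rate}
Let $p_x=\min_v x_v$. For every positive integer $k\ge(n-1)/p_x$,
\[
  \|P^k-\pi\|\le\exp\left(-\frac{(kp_x-(n-1))^2}{2kp_x}\right).
\]
\end{thm}

\subsection{Product measures}

Put $Y_v=\sum_{u\ge v}y_u$ and $q_v=Y_v/(x_v+Y_v)$. Define two
probability distributions on $\{0,\dots,T_v\}$ by
\[
  \rho_v(h)=\frac{Y_v^hx_v^{T_v-h}}{\sum_{i=0}^{T_v}Y_v^ix_v^{T_v-i}},
  \qquad
  \mu_v(h)=\begin{cases}q_v^h(1-q_v)&\text{if }h<T_v,\\
                        q_v^{T_v}&\text{if }h=T_v.\end{cases}
\]

\begin{thm}\label{thm.stationary}
\leavevmode
\begin{enumerate}
\item The Trickle-down chain has stationary distribution
$\P(t)=\prod_v\rho_v(t_v)$.
\item If $T_v=1$ for all $v\ne\rootnode$, then the Landslide chain has
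stationary distribution $\P(t)=\prod_v\mu_v(t_v)$.
\end{enumerate}
\end{thm}

\section{Eigenvalues for the Landslide sandpile model}
\label{section.eigenvalues}

\subsection{Words and their fixed points}

A \defi{word} is a finite sequence $w=g_k\cdots g_1$ of letters from
$\{\sigma_v,\tau_v\mid v\in V\}$. It acts on $\Omega$ by composition,
with $g_1$ applied first. Let $c_v(w)$ count the letters of $w$ of the
form $\sigma_u$ with $u\ge v$, repetitions included.

\begin{lem}\label{lem.local}
Fix a word $w$ and a vertex $v$.
\begin{enumerate}
\item The height $(wt)_v$ depends only on $(t_u)_{u\ge v}$. If $\tau_v$
occurs in $w$, it depends only on $(t_u)_{u>v}$.
\item If $\tau_v$ does not occur in $w$, then
\begin{equation}\label{eq.conservation}
  (wt)_v=\min\Bigl(T_v,\ t_v+c_v(w)+\sum_{u>v}\bigl(t_u-(wt)_u\bigr)\Bigr).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Grains move only toward the root, and whether a grain stops at a vertex
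depends only on the height there. So the initial heights above $v$
determine the later heights above $v$ and the number of grains arriving
at $v$ at each step. Each arrival raises the height at $v$ by one
unless it is already $T_v$, the letter $\tau_v$ resets it to $0$, and
nothing else changes it. This proves~(1). It also shows that, in the
absence of $\tau_v$, we have $(wt)_v=\min(T_v,t_v+a)$, where $a$ is the
total number of arrivals at $v$. These arrivals are the grains that
began above $v$ or were created at or above $v$, less those that end
above $v$. This gives~\eqref{eq.conservation}.
\end{proof}

Define the \defi{support} of a letter by $S(\tau_v)=\{v\}$ and
$S(\sigma_v)=v^\downarrow$, and let $S(w)$ be the union of the supports
of the letters of $w$. Thus $v\in S(w)$ exactly when $\tau_v$ occurs in
$w$ or $c_v(w)>0$. Write $\Fix(w)=\{t\in\Omega\mid wt=t\}$.

\begin{prop}\label{prop.fix}
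Every word $w$ satisfies
\[
  |\Fix(w)|=\prod_{v\notin S(w)}(1+T_v).
\]
\end{prop}

\begin{proof}
We solve the equations $(wt)_v=t_v$ in the order $v_1,\dots,v_n$. By
Lemma~\ref{lem.local}(1), the equation at $v$ involves only $t_v$ and
earlier heights. Suppose that the earlier heights have been chosen to
satisfy their own equations. If $\tau_v$ occurs in $w$, then $(wt)_v$
does not depend on $t_v$, so there is exactly one solution $t_v$.
Otherwise~\eqref{eq.conservation} applies, the sum in it vanishes, and
the equation reads
\[
  \min\bigl(T_v,\,t_v+c_v(w)\bigr)=t_v .
\]
Its only solution is $t_v=T_v$ if $c_v(w)>0$, while every $t_v$ is a
solution if $c_v(w)=0$. So there is one choice for $t_v$ when
$v\in S(w)$, and there are $1+T_v$ choices when $v\notin S(w)$.
\end{proof}

\subsection{Traces}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $p(w)$ be the product of the probabilities of the letters of $w$.
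The diagonal entry of $M_\tau^k$ at $t$ is the sum of $p(w)$ over the
words of length $k$ that fix $t$. Expanding the product in
Proposition~\ref{prop.fix}, we get for every $k\ge0$
\[
  \tr M_\tau^k=\sum_{|w|=k}p(w)\,|\Fix(w)|
  =\sum_{|w|=k}p(w)\sum_{S\supseteq S(w)}T_{S^c}.
\]
We have $S(w)\subseteq S$ exactly when each letter of $w$ has support
in $S$, and the letters with support in $S$ have total probability
$x_S+y_S$. Exchanging the sums therefore gives
\[
  \tr M_\tau^k=\sum_{S\subseteq V}T_{S^c}\,(x_S+y_S)^k .
\]
Compare the eigenvalues of $M_\tau$, listed with algebraic
multiplicity, with the list in which each $S$ contributes $T_{S^c}$
copies of $x_S+y_S$. The two lists have the same length (take $k=0$)
and the same power sums. By Newton's identities they have the same
elementary symmetric functions, which is the assertion.
\end{proof}

\section{$\RR$-triviality and rate of convergence}
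\label{section.Rtrivial}

\subsection{$\RR$-triviality}

\begin{lem}\label{lem.unique}
Let $e$ be a word and $t\in\Omega$. At most one element of $\Fix(e)$
has the form $wt$ with $S(w)\subseteq S(e)$.
\end{lem}

\begin{proof}
Let $s=wt$ and $s'=w't$ be two such elements. Assume that they agree
above a vertex $v$; by induction it is enough to show $s_v=s'_v$. If
$v\in S(e)$, the proof of Proposition~\ref{prop.fix} shows that the
height at $v$ of a fixed point of $e$ is determined by its heights
above $v$. If $v\notin S(e)$, then $\tau_v$ occurs in neither $w$ nor
$w'$, and $c_v(w)=c_v(w')=0$. So~\eqref{eq.conservation} gives the same
value for $s_v$ and $s'_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Rtrivial}]
Suppose that $m'=ma$ and $m=m'b$ as maps, where $a$ and $b$ are words.
Since $\Omega$ is finite, some power $e=(ab)^j$ with $j\ge1$ acts as an
idempotent. From $m=mab$ we get $m=me$. For any $t$, both $et$ and
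$eat$ are fixed by $e$, and $S(ea)=S(e)$. Lemma~\ref{lem.unique} gives
$eat=et$. Hence $m'=ma=mea=me=m$.
\end{proof}

\subsection{Rate of convergence}

The comparison with a binomial variable below is the one made
in~\cite[Section~5.3]{ASST1}. We replace coupling from the past, and
the statistic on the monoid used there, by an ordinary coupling.

\begin{proof}[Proof of Theorem~\ref{thm.rate}]
Apply the same random letters to two copies of the chain, one with the
given start and one started from $\pi$. Keep a counter, initially $0$,
which moves from $i-1$ to $i$ when the letter $\tau_{v_i}$ is drawn. By
Lemma~\ref{lem.local}(1) and induction on time, the copies agree at
$v_1,\dots,v_i$ whenever the counter shows $i$. Until it reaches $n$,
the counter advances at each step with conditional probability at least
$p_x$. The coupling inequality~\cite[Proposition~4.7]{LPW} bounds
$\|P^k-\pi\|$ by the probability that the copies differ at time $k$, so
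\[
  \|P^k-\pi\|\le\Pr(B\le n-1),
\]
where $B$ is binomial with parameters $k$ and $p_x$. Chernoff's
inequality~\cite[Theorem~2.1]{JLR} states that
$\Pr(B\le kp_x-d)\le\exp(-d^2/(2kp_x))$ for $d\ge0$. Take
$d=kp_x-(n-1)$.
\end{proof}

\section{Stationary distributions}
\label{section.stationary}

The following argument is a compressed form of the master equation
proof in~\cite[Section~4.1]{ASST1}. The local balance behind it is
familiar from queueing networks in which customers jump over full
stations~\cite{vandijk,boucherie}. Let $\delta_v$ denote a single grain
at $v$.

\begin{proof}[Proof of Theorem~\ref{thm.stationary}]
(1) The proposed measure satisfies
\begin{equation}\label{eq.ratio}
  x_v\,\P(s+\delta_v)=Y_v\,\P(s)\qquad\text{whenever }s_v<T_v .
\end{equation}
Take one step from a configuration with law $\P$. At most one grain
moves. Let $A_v(s)$, respectively $D_v(s)$, be the probability that a
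grain arrives at $v$, respectively departs from $v$, while the other
grains form the configuration $s$. Then
\[
  A_v(s)=y_v\P(s)+\sum_{u\to v}D_u(s),\qquad
  D_v(s)=\begin{cases}A_v(s)&\text{if }s_v=T_v,\\
                      x_v\P(s+\delta_v)&\text{if }s_v<T_v,\end{cases}
\]
where the sum is over the edges into $v$. Since
$Y_v=y_v+\sum_{u\to v}Y_u$, induction from the leaves
and~\eqref{eq.ratio} give $A_v(s)=D_v(s)=Y_v\P(s)$.

The step can end in a given configuration $t$ in three mutually
exclusive ways. A grain may come to rest at a vertex $v$ with $t_v>0$,
which has probability $A_v(t-\delta_v)=x_v\P(t)$. A vertex $v$ with
$t_v=0$ may be toppled while empty, which also has probability
$x_v\P(t)$. Or a grain may leave the tree, which has probability
$D_\rootnode(t)=Y_\rootnode\P(t)$. The total is
$(\sum_vx_v+Y_\rootnode)\P(t)=\P(t)$.

(2) For $v\ne\rootnode$ we now have $\tau_v=\theta_v$ and
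$\mu_v=\rho_v$, so~\eqref{eq.ratio} holds at $v$. The induction above
still gives $A_v(s)=Y_v\P(s)$ for all $v$, including the root, and each
$v\ne\rootnode$ still contributes $x_v\P(t)$ to the probability of
ending in $t$. In the remaining steps, either $\tau_\rootnode$ is
applied or a grain arrives at the root. With $h=t_\rootnode$, these
contribute $\prod_{v\ne\rootnode}\mu_v(t_v)$ times
\[
  \begin{cases}
    x_\rootnode&\text{if }h=0,\\
    Y_\rootnode\,\mu_\rootnode(h-1)&\text{if }0<h<T_\rootnode,\\
    Y_\rootnode\,\mu_\rootnode(h-1)+Y_\rootnode\,\mu_\rootnode(h)
      &\text{if }h=T_\rootnode.
  \end{cases}
\]
In each case this factor equals
$(x_\rootnode+Y_\rootnode)\mu_\rootnode(h)$, so the total is again
$\P(t)$.
\end{proof}

\begin{thebibliography}{ASST15b}

\bibitem[Ath96]{athanasiadis}
C.~A. Athanasiadis, Spectra of some interesting combinatorial matrices
related to oriented spanning trees on a directed graph,
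\emph{J. Algebraic Combin.} 5 (1996), 5--11.

\bibitem[AD10]{AD}
C.~A. Athanasiadis and P.~Diaconis, Functions of random walks on
hyperplane arrangements, \emph{Adv. in Appl. Math.} 45 (2010),
410--437. arXiv:0912.1686.

\bibitem[ASST15a]{ASST1}
A.~Ayyer, A.~Schilling, B.~Steinberg and N.~M. Thi\'ery, Directed
nonabelian sandpile models on trees, \emph{Comm. Math. Phys.} 335
(2015), 1065--1098. arXiv:1305.1697.

\bibitem[ASST15b]{ASST2}
A.~Ayyer, A.~Schilling, B.~Steinberg and N.~M. Thi\'ery, Markov chains,
$\RR$-trivial monoids and representation theory,
\emph{Internat. J. Algebra Comput.} 25 (2015), 169--231.
arXiv:1401.4250.

\bibitem[BHR99]{BHR}
P.~Bidigare, P.~Hanlon and D.~Rockmore, A combinatorial description of
the spectrum for the Tsetlin library and its generalization to
hyperplane arrangements, \emph{Duke Math. J.} 99 (1999), 135--174.

\bibitem[Bou96]{boucherie}
R.~J. Boucherie, Batch routing queueing networks with jump-over
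blocking, \emph{Probab. Engrg. Inform. Sci.} 10 (1996), 287--297.

\bibitem[Bro00]{brown}
K.~S. Brown, Semigroups, rings, and Markov chains,
\emph{J. Theoret. Probab.} 13 (2000), 871--938.

\bibitem[BD98]{BD}
K.~S. Brown and P.~Diaconis, Random walks and hyperplane arrangements,
\emph{Ann. Probab.} 26 (1998), 1813--1854.

\bibitem[Dha90]{dhar}
D.~Dhar, Self-organized critical state of sandpile automaton models,
\emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

\bibitem[J{\L}R00]{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley,
2000.

\bibitem[LPW09]{LPW}
D.~A. Levin, Y.~Peres and E.~L. Wilmer, \emph{Markov Chains and Mixing
Times}, American Mathematical Society, 2009.

\bibitem[Ste06]{steinberg1}
B.~Steinberg, M\"obius functions and semigroup representation theory,
\emph{J. Combin. Theory Ser. A} 113 (2006), 866--881.

\bibitem[Ste08]{steinberg2}
B.~Steinberg, M\"obius functions and semigroup representation theory
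II: Character formulas and multiplicities, \emph{Adv. Math.} 217
(2008), 1521--1557.

\bibitem[vD88]{vandijk}
N.~M. van Dijk, On Jackson's product form with `jump-over' blocking,
\emph{Oper. Res. Lett.} 7 (1988), 233--235.

\end{thebibliography}

\end{document}
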